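\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{Rq}{\sc Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\overline{W}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\id}{\mathrm{id}}

\title{\bf Koszul duality in monoidal abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Koszul duality for weight graded monoids in a monoidal
abelian category whose product is neither additive nor exact. The
fundamental theorem of twisting morphisms holds for every such
product. Under one condition on the associator, the bar and cobar
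constructions are inverse equivalences of homotopy theories. The
same condition forces the free monoid to be cofree and its
multilinear part to be a sum over connected directed graphs. Without
the condition, the duality can fail. The results apply to properads,
dioperads and colored operads over any commutative ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Koszul duality relates monoids to comonoids by means of the bar and
cobar constructions. It has been established separately for
associative algebras \cite{P}, operads \cite{GK, GJ, Fresse},
dioperads \cite{Gan}, $\frac12$-props \cite{MV} and properads
\cite{V2}. The general theories of M. Batanin and M. Markl \cite{BM}
and of R. Kaufmann and B. Ward \cite{KW} start from a combinatorial
category which describes the compositions. Starting from a monoidal
product alone, J. Lurie obtains an adjunction between homotopy
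coherent monoids and comonoids (\cite{Lurie} Section 5.2.2). This
adjunction is known to be an equivalence for positively graded
algebras (\cite{Burklund} Appendix A) and for reduced operads
(\cite{Ching} and \cite{Heuts} Theorem 3.4) in stable categories. In
both cases the product is linear on at least one side. The product
which defines properads is linear on neither side.

With Koszul duality in view, B. Vallette constructed in \cite{V1}
the free monoid for products which do not preserve coproducts (see
also S. Lack \cite{Lack}). In each of his examples, the free monoid
turns out to be a sum over graphs, and the known proofs of the
duality rely on these graphs. This leaves two questions. Does the
duality follow from the monoidal structure itself? And which property
of a monoidal product produces the graphs?

We answer both questions for weight graded objects. We first isolate
a condition on the associator, called \emph{connectedness}. It
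involves only three objects, and it is automatic when the product is
additive on one side. For a connected product, the free monoid is
also the cofree comonoid (Theorem~\ref{Rigidity}), and its
multilinear part splits over connected directed graphs
(Theorem~\ref{Graphs}). Our main result is that the homotopy theories
of simplicial monoids and of reduced simplicial comonoids are then
equivalent (Theorem~\ref{Main}). The Koszul criterion and the duality
between modules and comodules do not even need connectedness
(Theorems~\ref{Fundamental} and~\ref{Modules}). We assume nothing on
exactness, on preservation of colimits or on the characteristic.

Two ideas are borrowed. For the tensor product of vector spaces,
Theorem~\ref{Rigidity} is part of the theory of infinitesimal
bialgebras of J.-L. Loday and M. Ronco \cite{LR}, which M. Aguiar and
S. Mahajan express with a non-invertible braiding \cite{AM}. Our bar
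and cobar constructions are modelled on the classifying complex and
on the loop group of D. Kan \cite{Kan, May}. These were used for the
Koszul duality of restricted Lie algebras in \cite{Konovalov}.

The weight grading is used throughout. We show that connectedness
cannot be dropped, but we do not claim that it is necessary. Koszul
duality is understood here as bar-cobar duality, and quadratic
presentations are not discussed.

Sections 1 and 2 introduce graded and connected products. Section 3
describes the free monoid. Twisting functions are studied in
Section 4, and the duality is proved in Section 5. Examples and a
counterexample are given in Section 6.

\section{Conventions}

Let $(\CA,\boxtimes,I)$ be a monoidal abelian category and write
$X_+:=I\oplus X$. Since $I$ is a retract of $X_+\boxtimes Y_+$, we
have
$$X_+\boxtimes Y_+=(X*Y)_+$$
for a monoidal product $*$ whose unit is $0$. The monoids for $*$ are
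the augmentation ideals of the augmented monoids for $\boxtimes$. We
work only with this reduced product, on weight graded objects.

So let $\CW$ be the category of sequences $X=(X^{(w)})_{w\ge1}$ of
objects of an abelian category $\CA$, and let $*$ be a monoidal
product on $\CW$ with unit $0$. Associativity isomorphisms are
omitted. The expression $f*g$ is not assumed to be additive in $f$ or
in $g$.

\begin{dei}[Cross effect]
Let $\Phi(X_1,\ldots,X_r)$ be a functor with values in $\CW$. The
zero endomorphisms of the $X_i$ induce $r$ commuting idempotents of
$\Phi$. For $S\subset\{1,\ldots,r\}$, the summand \emph{involving the
variables of $S$} is the one on which the $i$th idempotent is $0$ for
$i\in S$ and the identity for $i\notin S$. The summand of
$X_1*\cdots*X_r$ involving all the variables is denoted by
$\Cr(X_1,\ldots,X_r)$.
\end{dei}

Thus $X_1*\cdots*X_r$ is the sum of the cross effects of its
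non-empty subfamilies. In particular
$X*Y=X\oplus Y\oplus\Cr(X,Y)$. We denote the inclusion and the
projection by
$$\iota:X\oplus Y\to X*Y,\qquad \rho:X*Y\to X\oplus Y .$$
Their iterates do not depend on the bracketing. The diagonal and the
sum are denoted by $\delta:X\to X\oplus X$ and
$\nabla:X\oplus X\to X$.

\begin{dei}[Graded product]
The product $*$ is \emph{graded} if $\Cr(X_1,\ldots,X_r)$ vanishes in
weights $<w_1+\cdots+w_r$ whenever each $X_i$ vanishes in weights
$<w_i$.
\end{dei}

\emph{The product is assumed to be graded in the whole paper.} In
particular $\Cr(X_1,\ldots,X_r)^{(w)}=0$ for $r>w$. The product is
also graded on the opposite category $\CW^{op}$, where $\iota$ and
$\rho$ are exchanged.

\begin{lem}\label{Lower}
For $r\ge2$, the functor $\Cr(X_1,\ldots,X_r)^{(w)}$ depends only on
the components of weight $<w$ of the $X_i$.
\end{lem}

\begin{proof}
Write $X_i=X'\oplus X''$, with $X'$ in weights $<w$ and $X''$ in
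weights $\ge w$. The object $X_i$ is a retract of $X'*X''$, compatibly
with the projections onto $X'$. So the kernel of the split
epimorphism $\Cr(\ldots,X_i,\ldots)\to\Cr(\ldots,X',\ldots)$ is a
retract of $\Cr(\ldots,X'',\ldots)\oplus\Cr(\ldots,X',X'',\ldots)$,
which vanishes in weight $w$.
\end{proof}

A monoid is an associative map $\mu:A*A\to A$ such that
$\mu\iota=\nabla$. A comonoid is a coassociative map
$\Delta:C\to C*C$ such that $\rho\Delta=\delta$. Their iterates with
$r$ factors are denoted by $\mu_r$ and $\Delta_r$. Every object is a
\emph{trivial monoid} for $\mu=\nabla\rho$ and a \emph{trivial
comonoid} for $\Delta=\iota\delta$.

\begin{dei}[Convolution]
The \emph{convolution} of two maps $f,g$ from a comonoid $C$ to a
monoid $A$ is $f\star g:=\mu(f*g)\Delta$.
\end{dei}

It is associative with unit $0$. By Lemma~\ref{Lower}, the map
$(f\star g)^{(w)}-f^{(w)}-g^{(w)}$ depends only on lower weights.
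Inverses can therefore be constructed by induction, and
$\mathrm{Hom}(C,A)$ is a group. If $C$ or $A$ is trivial, then
$f\star g=f+g$.

In the graded setting, the free monoid exists without the hypotheses
of \cite{V1}.

\begin{lem}\label{Free}
Every object $V$ generates a free monoid $i:V\to\F(V)$, and
$\F(V)$ is the direct sum of $V$ and of the image of
$\Cr(\F(V),\F(V))$ under $\mu$. Dually, there is a cofree comonoid
$\F^c(V)$.
\end{lem}

\begin{proof}
Suppose that a monoid structure on $A$ is given in weights $<w$. Its
extension to weight $w$ is a map $m:\Cr(A,A)^{(w)}\to A^{(w)}$.
Associativity is automatic on the summands involving at most two
variables. On the remaining one, it reads $m\partial=0$, where
$$\partial=\mu*1-1*\mu\ :\ \Cr(A,A,A)^{(w)}\to\Cr(A,A)^{(w)}$$
depends only on lower weights. We set inductively
$\F(V)^{(w)}:=V^{(w)}\oplus\mathrm{Coker}\,\partial$. The universal
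property follows by the same induction.
\end{proof}

The projection $p:\F(V)\to V$ is a morphism to the trivial monoid,
that is $p\mu=\nabla\rho(p*p)$. Dually, the trivial comonoid $V$ is a
subcomonoid of $\F^c(V)$.

\section{Connected products}

We now introduce the main hypothesis and translate it into identities
between natural maps.

\begin{dei}[Connected product]
The product $*$ is \emph{connected} if the two composites
$$(X\oplus Y)*Z\xrightarrow{\iota*1}X*Y*Z
\xrightarrow{1*\rho}X*(Y\oplus Z),$$
$$X*(Y\oplus Z)\xrightarrow{1*\iota}X*Y*Z
\xrightarrow{\rho*1}(X\oplus Y)*Z$$
vanish on the summands involving the three variables.
\end{dei}

For graphs with three levels, this says that a vertex of the middle
level is attached to at least one of the other levels.

\begin{dei}[Crossing]
The \emph{crossing} is the natural map
$$\sigma_{X,Y}\ :\ X*Y\xrightarrow{\rho}X\oplus Y\cong Y\oplus X
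\xrightarrow{\iota}Y*X .$$
\end{dei}

\begin{pro}\label{Braiding}
The product is connected if and only if
\begin{equation}\label{hex}
\sigma_{X,Y*Z}=(1*\sigma_{X,Z})(\sigma_{X,Y}*1),\qquad
\sigma_{X*Y,Z}=(\sigma_{X,Z}*1)(1*\sigma_{Y,Z}).
\end{equation}
In this case, if $t$ exchanges the last two summands of
$X\oplus Y\oplus Z$, one has
\begin{equation}\label{swap}
(\rho*1)(1*\sigma_{Y,Z})(\iota*1)=\iota\, t\,\rho\ :\
(X\oplus Y)*Z\to(X\oplus Z)*Y .
\end{equation}
\end{pro}

\begin{proof}
The three identities hold when one of the variables is $0$. So it is
enough to consider the summand involving the three variables. There,
the left-hand sides of (\ref{hex}) vanish. The right-hand side of the
first identity is the composite of a natural split epimorphism
$X*Y*Z\to(Y\oplus X)*Z$, of the map $(1*\rho)(\iota*1)$, and of a
natural split monomorphism $Y*(X\oplus Z)\to Y*Z*X$. It vanishes on
this summand exactly when $(1*\rho)(\iota*1)$ does. In the same way,
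the second identity corresponds to $(\rho*1)(1*\iota)$. Finally, the
left-hand side of (\ref{swap}) factors through $(1*\rho)(\iota*1)$ and
the right-hand side through $X\oplus Y\oplus Z$, so both vanish on
this summand.
\end{proof}

Hence the crossing of a connected product satisfies the axioms of a
braiding, except for invertibility. Invertibility plays no role in
the following standard consequences (see \cite{AM}). The product
$A*B$ of two monoids is a monoid for $(\mu*\mu)(1*\sigma*1)$, and
monoids form a monoidal category. The dual statement holds for
comonoids. A \emph{bimonoid} is a monoid and a comonoid such that
\begin{equation}\label{bimon}
\Delta\mu=(\mu*\mu)(1*\sigma*1)(\Delta*\Delta).
\end{equation}

\section{Structure of the free monoid}

In this section, the product is connected and $T:=\F(V)$.

Let $\Delta:T\to T*T$ be the morphism of monoids such that
$\Delta i=(i*i)\iota\delta$. The comonoid axioms are equalities
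between morphisms of monoids, and they hold on $V$. So $T$ is a
bimonoid, naturally in $V$. Consider the endomorphism $e:=-ip$
of~$T$.

\begin{lem}\label{Geometric}
In the group $\mathrm{Hom}(T,T)$, one has $e\star\id=0$.
\end{lem}

\begin{proof}
Put $D:=(e*1)\Delta$ and $\varphi:=\mu D=e\star\id$. We have
$e\mu=\nabla\rho(e*e)=\mu\sigma(e*e)$. By (\ref{bimon}), the
naturality of $\sigma$ and (\ref{hex}), we get
\begin{align*}
\varphi\mu&=\mu_4(\sigma*1*1)(1*\sigma*1)(D*D)\\
&=\mu_4(\sigma_{T*T,T}*1)(D*D)=\mu_3(\sigma*1)(\varphi*D).
\end{align*}
Suppose that $\varphi$ vanishes in weights $<w$. By
Lemma~\ref{Lower}, the map $\varphi*D$ vanishes on $\Cr(T,T)^{(w)}$,
and so does $\varphi\mu$. Moreover $\varphi i=-i+i=0$. By
Lemma~\ref{Free}, the map $\varphi$ vanishes in weight $w$.
\end{proof}

\begin{thm}[Rigidity]\label{Rigidity}
For a connected product, $(\F(V),\Delta,p)$ is the cofree comonoid
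on $V$.
\end{thm}

\begin{proof}
Let $\nu:T\to\F^c(V)$ be the morphism of comonoids which lifts $p$.
By duality, $\F^c(V)$ is a bimonoid. The maps $\nu\mu$ and
$\mu(\nu*\nu)$ are morphisms of comonoids which both lift
$\nabla\rho(p*p)$, so they are equal. In the same way, $\nu i$ is the
inclusion of $V$. Thus $\nu$ is also the morphism of monoids which
extends this inclusion, and its definition is self-dual.

Suppose that $\nu$ is invertible in weights $<w$, and let $k$ be the
inclusion of the kernel of $\nu^{(w)}$. Since $\Cr(\nu,\nu)^{(w)}$ is
invertible, we have $\Delta k=\iota\delta k$. Lemma~\ref{Geometric}
then gives $k=ipk$. But $p$ factors through $\nu$, so $k=0$. By
duality, $\nu^{(w)}$ is also an epimorphism.
\end{proof}

To describe the multilinear parts, we need the following estimate.

\begin{lem}\label{Degree}
Let $\Phi$ be a functor built from variables $X_1,\ldots,X_r$ by
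means of $\oplus$, $*$ and $\F$. If each $X_i$ vanishes in weights
$<w_i$, the summand of $\Phi$ involving the variables of $S$ vanishes
in weights $<\sum_{i\in S}w_i$.
\end{lem}

\begin{proof}
This property passes to sums and quotients. If $\Phi$ and $\Psi$ have
it, then $\Phi*\Psi$ is a retract of the $*$-product of all the
summands of $\Phi$ and $\Psi$. The cross effect of a family of these
summands involves the union of their variables, and the bound holds
for it because the product is graded. The case of $\F(\Phi)$ follows
by induction on the weight, with Lemmas~\ref{Lower} and~\ref{Free}.
\end{proof}

Let $N$ be a set with $n\ge1$ elements and let $(V_a)_{a\in N}$ be
objects concentrated in weight $1$. We write
$V_S:=\bigoplus_{a\in S}V_a$ and $V:=V_N$. The \emph{multilinear part}
$\Phi[N]$ of a functor $\Phi$ of the $V_a$ is the component of weight
$n$ of the summand involving all the variables. A partial order is
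\emph{connected} if its Hasse diagram is a connected graph.

\begin{thm}[Graphs]\label{Graphs}
For a connected product, there is a natural decomposition
$$\F(V)[N]=\bigoplus_P \F_P$$
over the connected partial orders $P$ on $N$, with the following
property. For every ordered partition $(S_1,\ldots,S_r)$ of $N$, the
multiplication identifies $(V_{S_1}*\cdots*V_{S_r})[N]$ with the sum
of the $\F_P$ such that $a$ lies in an earlier block than $b$ whenever
$a<_Pb$.
\end{thm}

\begin{proof}
The bimonoid $T_S:=\F(V_S)$ is a retract of $T$. Let $\varepsilon_S$
be the associated idempotent. For an ordered partition
$\pi=(S_1,\ldots,S_r)$, possibly with empty blocks, put
$T_\pi:=T_{S_1}*\cdots*T_{S_r}$. The product and the coproduct induce
maps $\mu_\pi:T_\pi\to T$ and $\Delta_\pi:T\to T_\pi$. We put
$q_\pi:=\mu_\pi\Delta_\pi$ and $q_S:=q_{(S,N\setminus S)}$. The same
notation is used for partitions of subsets of $N$.

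We first show that the $q_S$ are commuting idempotents. For
$S,S'\subset N$, let $A:=S\cap S'$, $B:=S'\setminus S$,
$C:=S\setminus S'$ and $D:=N\setminus(S\cup S')$. Relation
(\ref{bimon}) gives
\begin{equation}\label{mackey}
\Delta_{(S,N\setminus S)}\,\mu_{(S',N\setminus S')}
=(\mu_{(A,C)}*\mu_{(B,D)})(1*\sigma*1)(\Delta_{(A,B)}*\Delta_{(C,D)}).
\end{equation}
For $S=S'$, this is the identity. By iteration,
$\Delta_\pi\mu_\pi=\id$, so $q_\pi$ is an idempotent with image
$T_\pi$. In general, we obtain
\begin{equation}\label{commute}
q_Sq_{S'}=\mu_{(A,C,B,D)}(1*\sigma*1)\Delta_{(A,B,C,D)}
=\varepsilon_A\star(\varepsilon_B+\varepsilon_C)\star\varepsilon_D,
\end{equation}
which is symmetric in $S$ and $S'$. The cases $B=\emptyset$ and
$C=\emptyset$ of (\ref{mackey}) show that
\begin{equation}\label{local}
q_{S_1\cup\cdots\cup S_{j-1}\cup S}\ \mu_\pi
=\mu_\pi\,(1*\cdots*q_S*\cdots*1)\qquad\text{for }S\subset S_j,
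\end{equation}
where $q_S$ acts on $T_{S_j}$. By induction on $r$, it follows that
$q_\pi=\prod_jq_{S_1\cup\cdots\cup S_j}$.

The idempotents $q_S$ split $T$ into summands, each indexed by the
family of the sets $S$ for which $q_S$ acts as the identity. By
(\ref{commute}), the image of $q_Sq_{S'}$ lies in $T_{(A,C,B,D)}$, so
it is fixed by $q_{S\cap S'}$ and $q_{S\cup S'}$. The family attached
to a non-zero summand is therefore closed under unions and
intersections, and it contains $\emptyset$ and $N$. Such a family is
the family of lower sets of a unique preorder $P$. Let $\F_P$ be the
multilinear part of the corresponding summand.

Suppose that $S$ and $N\setminus S$ are non-empty lower sets of $P$.
By (\ref{commute}), $\F_P$ lies in the image of
$\varepsilon_S+\varepsilon_{N\setminus S}$, so $\F_P=0$. Hence only
connected preorders occur.

Suppose that $P$ has an equivalence class $K$ with at least two
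elements. Choose $\pi=(A,K,D)$ such that $A$ and $A\cup K$ are lower
sets. Then $\F_P\subset T_\pi[N]$, and by (\ref{local}) it is killed
by $1*q_S*1$, hence by $1*\Delta_{(S,K\setminus S)}*1$, for
$\emptyset\ne S\subsetneq K$. By Lemma~\ref{Geometric}, the
endomorphism $1*(e\star\id)*1$ vanishes on $T_\pi[N]$. It factors
through
$$(T_A*V_K*T_K*T_D)[N]=\bigoplus_{S\subset K}
(T_A*V_S*T_{K\setminus S}*T_D)[N],$$
where the equality comes from Lemma~\ref{Degree}. On $\F_P$, the term
$S=\emptyset$ contributes the identity, and the only other
contribution comes from $S=K$. So $\F_P$ lies in $T_A*V_K*T_D$. On
this object all the maps $1*q_S*1$ are the identity, which forces
$\F_P=0$. Hence only partial orders occur.

Finally, fix $\pi=(S_1,\ldots,S_r)$. The orders of the statement are
those for which all the sets $S_1\cup\cdots\cup S_{j-1}\cup S$, with
$S\subset S_j$, are lower sets. On $T_{S_j}$ we have
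$q_Sq_{S_j\setminus S}=\varepsilon_S+\varepsilon_{S_j\setminus S}$, so
the product of all the $q_S$ is the projector onto
$U_j:=\bigoplus_{a\in S_j}\F(V_a)$. By (\ref{local}), the sum of the
$\F_P$ in question is $(U_1*\cdots*U_r)[N]$. Now $\F(V_a)$ is the sum
of $V_a$ and of an object of weights $\ge2$. By Lemma~\ref{Degree},
the latter does not contribute to the multilinear part. So $U_j$ can
be replaced by $V_{S_j}$.
\end{proof}

\begin{Rq}
For $r=2$, the theorem writes the multilinear parts of the product as
sums over connected graphs with two levels. So every connected product
has the shape of the product which defines properads, and the free
monoid is obtained by forgetting the levels.
\end{Rq}

\section{Twisting functions}

In this section, the product need not be connected. We apply it
degreewise to simplicial objects of $\CW$.

\begin{dei}[Equivalence]
A morphism of complexes is an \emph{equivalence} if it is a chain
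homotopy equivalence in each weight. A morphism of simplicial objects
is an equivalence if the associated morphism of complexes is one. An
object equivalent to $0$ is \emph{contractible}.
\end{dei}

When $\CA$ is semisimple, the equivalences are the quasi-isomorphisms.
In general, they are the simplicial homotopy equivalences, so they are
preserved by every functor applied degreewise (A. Dold and D. Puppe
\cite{DP}).

Our double complexes have finitely many columns in each weight. A
morphism between them which is an equivalence on each row, or on each
column, is an equivalence of total complexes. Indeed, if $h$ contracts
the rows (or the columns) of the cone and if $d$ is the total
differential, then $dh+hd-1$ shifts the columns. It is nilpotent, so
$dh+hd$ is invertible.

Let $A$ be a simplicial monoid, $M$ a right module and $M'$ a left
module. The objects $M*A^{*k}*M'$ form the usual simplicial bar
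construction. Its normalization in $k$ is made of the summands which
involve the $k$ copies of $A$, and it vanishes in weight $w$ for
$k>w$. We take $k$ as column index and the simplicial degree as row
index, and we denote the total complex by $B(M,A,M')$. We write
$B(M,A):=B(M,A,0)$ and $B(A):=B(0,A)$. Dually, for a simplicial
comonoid $C$ and a left comodule $M$, the objects $C^{*k}*M$ define a
complex $\Omega(C,M)$, and $\Omega(C):=\Omega(C,0)$.

\begin{lem}\label{TwoOfThree}
Let $g:A\to A'$ be a morphism of simplicial monoids and let
$\phi:M\to M'$ be a compatible morphism of right modules. Suppose that
both are equivalences in weights $<w$. If two of the maps $\phi$, $g$
and $B(\phi,g)$ are equivalences in weight $w$, then so is the third.
The same holds for left modules, and for $\Omega$.
\end{lem}

\begin{proof}
The column $k=0$ is $M$ and the column $k=1$ is $A\oplus\Cr(M,A)$. The
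other columns are sums of cross effects with at least two variables.
By Lemma~\ref{Lower}, the induced maps on all these cross effects are
equivalences in weight $w$. So the cone of $B(\phi,g)^{(w)}$ is
equivalent to the cone of a map from the cone of $g^{(w)}$ to the cone
of $\phi^{(w)}$. The other cases have the same columns.
\end{proof}

A simplicial comonoid $C$ is \emph{reduced} if $C_0=0$.

\begin{dei}[Twisting function]
A \emph{twisting function} $\tau$ from a reduced simplicial comonoid
$C$ to a simplicial monoid $A$ is a family of maps
$\tau_n:C_n\to A_{n-1}$, $n\ge1$, such that
\begin{align*}
\tau_{n-1}d_j&=d_j\tau_n\quad(j<n-1), &
\tau_{n-1}d_{n-1}&=(\tau_{n-1}d_n)\star(d_{n-1}\tau_n),\\
\tau_{n+1}s_j&=s_j\tau_n\quad(j<n), & \tau_{n+1}s_n&=0 .
\end{align*}
\end{dei}

For a morphism of comonoids $u:C\to C'$, a morphism of monoids
$v:A\to A'$ and a map $t:C\to A'$, put
$[u,t,v]:=(1*\mu)(u*t*v)(\Delta*1)$. Associativity and coassociativity
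give
$$[u',t',v']\,[u,t,v]=[u'u,\ (t'u)\star(v't),\ v'v].$$

\begin{dei}[Twisted product]
The \emph{twisted product} $C*_\tau A$ is equal to $C_n*A_n$ in degree
$n$. Its last face is $[d_n,\tau_n,d_n]$, and its other faces and its
degeneracies are those of $C*A$. The twisting function is
\emph{Koszul} if $C*_\tau A$ is contractible.
\end{dei}

By the composition rule above, the simplicial identities which involve
a last face follow from the four relations on $\tau$. The twisted
product is a right $A$-module and a left $C$-comodule. The projection
onto $C$ and the inclusion of $A$ are simplicial, and they induce maps
\begin{equation}\label{resol}
B(C*_\tau A,A)\to C,\qquad A\to\Omega(C,C*_\tau A).
\end{equation}
These maps are equivalences. Indeed, each row is the bar construction
of a free module, or the cobar construction of a cofree comodule, and
has the usual extra degeneracy.

\begin{thm}[Fundamental theorem]\label{Fundamental}
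For every graded product and every twisting function $\tau:C\to A$,
the following assertions are equivalent.
\begin{enumerate}
\item The twisting function $\tau$ is Koszul.
\item The map $C\simeq B(C*_\tau A,A)\to B(A)$ is an equivalence.
\item The map $\Omega(C)\to\Omega(C,C*_\tau A)\simeq A$ is an
equivalence.
\end{enumerate}
Moreover, let $\tau':C'\to A'$ be a twisting function, and let
$f:C\to C'$ and $g:A\to A'$ be morphisms such that $g\tau=\tau'f$. If
two of the maps $f$, $g$ and $f*g:C*_\tau A\to C'*_{\tau'}A'$ are
equivalences, then so is the third.
\end{thm}

\begin{proof}
We argue by induction on the weight with Lemma~\ref{TwoOfThree}.
Applied to the morphism of modules $C*_\tau A\to0$, it shows that (1)
and (2) are equivalent. Applied to the morphism of comodules
$0\to C*_\tau A$, it shows that (1) and (3) are equivalent. For the
last assertion, we apply it to $(f*g,g)$, and we identify $B(f*g,g)$
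with $f$ by (\ref{resol}).
\end{proof}

For a simplicial left $A$-module $M$, the same formulas define a left
$C$-comodule $C*_\tau M$. For a simplicial left $C$-comodule $L$, their
mirror image defines a left $A$-module $A*_\tau L$. Its last face is
$(\mu*1)(d_n*\tau_n^{-1}*d_n)(1*\Delta_L)$, the inverse being taken for
the convolution.

\begin{thm}[Modules]\label{Modules}
If $\tau$ is Koszul, then $A*_\tau-$ and $C*_\tau-$ are adjoint
functors whose unit and counit are equivalences.
\end{thm}

\begin{proof}
The unit $\eta:L\to C*_\tau(A*_\tau L)$ is given by the coaction, and
the counit $\epsilon:A*_\tau(C*_\tau M)\to M$ by the action. They
commute with the last face because $\tau_n$ and $\tau_n^{-1}$ cancel,
and the triangle identities hold in each degree. For every $M$, we have
equivalences
$$C*_\tau M\leftarrow B(C*_\tau A,A,M)\to B(0,A,M).$$
The first one is an equivalence on rows. The second one is an
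equivalence on columns, since $\tau$ is Koszul. For $M=A*_\tau L$, the
projection $B(0,A,M)\to L$ is an equivalence on rows. So the projection
$C*_\tau(A*_\tau L)\to L$ is an equivalence, and so is its section
$\eta$. By a triangle identity, $C*_\tau\epsilon$ is an equivalence.
Hence $B(0,A,\epsilon)$ is one, and Lemma~\ref{TwoOfThree} shows that
$\epsilon$ is one.
\end{proof}

\section{Bar and cobar constructions}

We now construct the universal twisting functions, and we prove that
they are Koszul when the product is connected.

\begin{pro}\label{Adjunction}
For every reduced simplicial comonoid $C$ and every simplicial monoid
$A$, there are a simplicial monoid $GC$ and a reduced simplicial
comonoid $\W A$, with
$$(GC)_n=\F(C_{n+1}/s_nC_n),\qquad
(\W A)_n=\F^c(A_0\oplus\cdots\oplus A_{n-1}),$$
such that morphisms $GC\to A$, twisting functions $C\to A$ and morphisms
$C\to\W A$ are in natural bijection.
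\end{pro}

\begin{proof}
For a monoid $R$, the groups $K^n:=\mathrm{Hom}(C_n,R)$ form a
cosimplicial group. The subgroups $K^nd_{n+1}\subset K^{n+1}$ are
preserved by all the cofaces and codegeneracies except the last ones.
So their right cosets form a cosimplicial set, naturally in $R$. The
coset of $t$ contains exactly one map which vanishes on $s_nC_n$,
namely $(ts_nd_{n+1})^{-1}\star t$. Hence this cosimplicial set is
represented degreewise by the monoids $(GC)_n$, which form a simplicial
monoid by the Yoneda lemma. If $\tau_{n+1}:C_{n+1}\to(GC)_n$ is the
canonical map, the choice of representatives gives
\begin{gather*}
d_j\tau_{n+1}=\tau_nd_j\quad(j<n),\qquad
s_j\tau_{n+1}=\tau_{n+2}s_j\quad(j\le n),\\
d_n\tau_{n+1}=(\tau_nd_{n+1})^{-1}\star(\tau_nd_n).
\end{gather*}
These are the relations of a twisting function, which proves the first
bijection.

For a simplicial group $K$, recall the classifying complex $\W K$, with
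$(\W K)_n=K_0\times\cdots\times K_{n-1}$. Twisting functions from a
simplicial set $X$ to $K$ correspond naturally to simplicial maps
$X\to\W K$, by
$$x\mapsto(\tau_1d_2\cdots d_nx,\ \ldots,\ \tau_{n-1}d_nx,\ \tau_nx)$$
(see \cite{May}, where the faces are numbered in the opposite order).
For a comonoid $D$, take $K=\mathrm{Hom}(D,A)$. Then $(\W K)_n$ is the
set of morphisms of comonoids $D\to(\W A)_n$, so $\W A$ is a simplicial
comonoid. We take for $X$ the simplicial set of morphisms of comonoids
$D\to C$, and the Yoneda lemma gives the second bijection.
\end{proof}

The direct sum is itself a graded product. We mark the corresponding
constructions by $G^\oplus$, $\W^\oplus$, $B^\oplus$ and
$\Omega^\oplus$. Thus $B^\oplus(Q)$ and $\Omega^\oplus(Q)$ are the
suspension and the desuspension of the complex of $Q$. When $C$ or $A$
is trivial, a twisting function for $*$ is the same as a twisting
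function for $\oplus$. So Proposition~\ref{Adjunction} gives a morphism
$GC\to G^\oplus C$ to a trivial monoid and a morphism
$\W^\oplus A\to\W A$ from a trivial comonoid. In each degree, they are
the projection onto the generators and the inclusion of the
cogenerators.

\begin{lem}\label{Additive}
The twisted sums $C\oplus_\tau G^\oplus C$ and
$\W^\oplus A\oplus_\tau A$ are contractible.
\end{lem}

\begin{proof}
In both cases, write the twisted sum as $C\oplus_\tau A$. The maps
$(d_{n+1},\tau_{n+1}):C_{n+1}\to C_n\oplus A_n$ are isomorphisms, and
they commute with the $d_j$ and the $s_j$ for $j\le n$. The shifted
simplicial object $(C_{n+1})_n$ has an extra degeneracy, which contracts
it onto $C_0=0$.
\end{proof}

\begin{lem}\label{Linearize}
Let $\tau:C\to A$ be a twisting function.
\begin{enumerate}
\item Let $A\to Q$ be a morphism to a trivial monoid such that
$C\oplus_\tau Q$ is contractible. Then $\tau$ is Koszul if and only if
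$B(A)\to B^\oplus(Q)$ is an equivalence.
\item Let $Q\to C$ be a morphism from a reduced trivial comonoid such
that $Q\oplus_\tau A$ is contractible. Then $\tau$ is Koszul if and only
if $\Omega^\oplus(Q)\to\Omega(C)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, the product of $Q$ is $\nabla\rho$. So the maps
$\rho$ commute with the twisted faces and with the faces of the bar
construction. We get a commutative diagram
$$\xymatrix{C\ar@{=}[d]&B(C*_\tau A,A)\ar[l]_-{\sim}\ar[r]\ar[d]&B(A)\ar[d]\\
C&B^\oplus(C\oplus_\tau Q,Q)\ar[l]_-{\sim}\ar[r]^-{\sim}&B^\oplus(Q).}$$
The middle vertical map is an equivalence, and we conclude with
assertion (2) of Theorem~\ref{Fundamental}. In the second case, the
coproduct of $Q$ is $\iota\delta$, and the maps $\iota$ give
$$\xymatrix{A\ar@{=}[d]\ar[r]^-{\sim}&\Omega^\oplus(Q,Q\oplus_\tau A)\ar[d]
&\Omega^\oplus(Q)\ar[l]_-{\sim}\ar[d]\\
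A\ar[r]^-{\sim}&\Omega(C,C*_\tau A)&\Omega(C).\ar[l]}$$
We conclude with assertion (3).
\end{proof}

Connectedness enters in the next proposition. View an object $V$ as a
constant simplicial object. Then $\W^\oplus V$ is equal to
$V^{\oplus n}$ in degree $n$. Its outer faces delete the outer
coordinates, and its inner faces add two neighbors. We consider it as a
trivial comonoid. The last coordinate defines a twisting function $\tau$
to the constant monoid $T=\F(V)$.

\begin{pro}\label{Acyclic}
If the product is connected, then $\W^\oplus V*_\tau T$ is contractible.
\end{pro}

\begin{proof}
Put $m:=\mu(i*1):V*T\to T$ and $\lambda:=(p*1)\Delta:T\to V*T$. For every
object $X$, we define natural maps
\begin{align*}
a_X&:=(1*m)(\iota*1)\ :\ (X\oplus V)*T\to X*T,\\
b_X&:=(\rho*1)(1*\lambda)\ :\ X*T\to(X\oplus V)*T .
\end{align*}
The last face of the twisted product is $a_X$, with
$X=V^{\oplus(n-1)}$. We describe maps between direct sums by
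coordinates, and we write $\langle f\rangle$ for $f*1_T$. The unit,
counit and associativity axioms give
\begin{equation}\label{aa}
a_X\langle1\oplus0\rangle b_X=\id,\qquad
a_Xa_{X\oplus V}=a_X\langle1\oplus\nabla\rangle .
\end{equation}
We claim that
\begin{equation}\label{ba}
b_Xa_X=a_{X\oplus V}\langle\psi\rangle b_{X\oplus V},\qquad
\text{where }\psi(x,u,v)=(x,u+v,u).
\end{equation}
Indeed, Relation (\ref{bimon}) gives
$\lambda m=(\nabla\rho*m)(1*\sigma*1)(\iota\delta*\lambda)$. Hence
$b_Xa_X=(1*m)(\gamma*1)(1*\lambda)$, where $\gamma$ is the following
endomorphism of $(X\oplus V)*V$:
$$\gamma=\big(\rho(1*\nabla\rho)*1\big)\,(1*1*\sigma)\,
\big((1*\iota\delta)\iota*1\big).$$
We rebracket the iterates of $\iota$ and of $\rho$. The maps
$\iota_{X,V}$ and $\rho_{X,V}$ act on factors which $\sigma$ does not
touch, so they cancel. With $U:=X\oplus V$, this leaves
$$\gamma=\big((1\oplus\nabla)*1\big)\,(\rho_{U,V}*1)(1_U*\sigma)
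(\iota_{U,V}*1)\,\big((1\oplus\delta)*1\big).$$
By (\ref{swap}), we get $\gamma=\iota\psi\rho$, which proves (\ref{ba}).

Let $\theta_X(x,v):=(x,v,-v)$ and define
$$h_X:=a_{X\oplus V}\langle\theta_X\rangle b_X\ :\ X*T\to(X\oplus V)*T .$$
In terms of graphs, $h_X$ moves to the new summand $V$ all the vertices
of $T$ which are minimal in the whole graph. It satisfies three
relations. First, (\ref{aa}) gives $a_Xh_X=\id$. Next, (\ref{ba}), the
naturality of $a$ and (\ref{aa}) give
$$h_Xa_X=a_{X\oplus V}\big\langle(1\oplus1\oplus\nabla)
(\theta_X\oplus1)\psi\big\rangle b_{X\oplus V}.$$
The map in brackets is $(x,u,v)\mapsto(x,u+v,-v)$, which is also
$(1\oplus\nabla\oplus1)\theta_{X\oplus V}$. So
$$h_Xa_X=\langle1\oplus\nabla\rangle h_{X\oplus V}.$$
Finally, the composite of $h_0$ with the projection $V*T\to T$ is
$a_0\langle-1\rangle b_0=e\star\id$, which vanishes by
Lemma~\ref{Geometric}.

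Write $h_n$ for $h_X$ when $X=V^{\oplus n}$. These three relations and
the naturality of $h$ read
$$d_{n+1}h_n=\id,\qquad d_jh_n=h_{n-1}d_j\quad(n\ge1,\ j\le n),\qquad
d_0h_0=0 .$$
Therefore the maps $(-1)^{n+1}h_n$ form a contracting homotopy.
\end{proof}

\begin{thm}[Koszul duality]\label{Main}
Let $*$ be a connected graded product.
\begin{enumerate}
\item The universal twisting functions $C\to GC$ and $\W A\to A$ are
Koszul.
\item A twisting function $C\to A$ is Koszul if and only if $GC\to A$ is
an equivalence, and if and only if $C\to\W A$ is an equivalence.
\item The functors $G$ and $\W$ preserve equivalences, and the maps
$$C\to\W GC\qquad\text{and}\qquad G\W A\to A$$
are equivalences. Hence $G$ and $\W$ induce inverse equivalences between
the homotopy categories of reduced simplicial comonoids and of simplicial
monoids.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{Acyclic} and Lemmas~\ref{Additive}
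and~\ref{Linearize}, the map $B(\F(V))\to B^\oplus(V)$ is an equivalence
for every object $V$ of $\CW$. Since these objects are constant, it means
that the normalized complex of the $\F(V)^{*k}$ projects by an
equivalence onto $V$, placed in degree $1$. Connectedness is a self-dual
condition, so this statement also holds in $\CW^{op}$. There it says that
the inclusion of $V$ in the normalized cochain complex of the
$\F^c(V)^{*k}$ is an equivalence.

The monoid $GC$ is free and the comonoid $\W A$ is cofree in each degree.
So the maps $B(GC)\to B^\oplus(G^\oplus C)$ and
$\Omega^\oplus(\W^\oplus A)\to\Omega(\W A)$ are equivalences on each row.
Lemmas~\ref{Additive} and~\ref{Linearize} now give (1).

To get (2), we apply the last assertion of Theorem~\ref{Fundamental} to
the maps $C*_\tau GC\to C*_\tau A\to\W A*_\tau A$. The unit and the
counit are the morphisms associated with the universal twisting
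functions, so they are equivalences. Finally, a morphism $f$ of comonoids
induces a map $f*Gf$ between contractible objects. By the same assertion,
$Gf$ is an equivalence when $f$ is one. The argument for $\W$ is
identical.
\end{proof}

\begin{Rq}
By Theorem~\ref{Fundamental}, we have $\W A\simeq B(A)$ and
$GC\simeq\Omega(C)$. So $\W$ and $G$ realize the simplicial bar and cobar
complexes as a strict comonoid and a strict monoid.
\end{Rq}

\section{Applications}

We check the hypotheses for the main products of \cite{V1}, over an
arbitrary commutative ring $k$. We then show that Theorem~\ref{Main} does
not extend to all graded products.

\subsection{Properads}

Let $\CA$ be the category of $\Sy$-bimodules $(X(m,n))_{m,n\ge1}$ over
$k$, with the connected composition product $\boxtimes_c$ of
\cite{V1, V2}. Once the vertices labelled by $I$ are erased,
$X_1*\cdots*X_r$ becomes a sum over the non-empty connected directed
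graphs whose vertices lie on $r$ levels. The vertices of level $j$ are
labelled by $X_j$, and edges may skip levels. The weight of a labelled
graph is the sum of the weights of its labels.

\begin{lem}\label{Properads}
This product is graded and connected.
\end{lem}

\begin{proof}
The cross effect is given by the graphs without empty level, so the
product is graded. In $X*Y*Z$, the retract $(X\oplus Y)*Z$ is given by the
graphs with no edge between the first two levels. The retract
$X*(Y\oplus Z)$ is given by the graphs with no edge between the last two
levels. In a graph with both properties, a vertex of the middle level has
no neighbor. If the three levels are non-empty, such a graph is not
connected.
\end{proof}

\begin{thm}
Over any commutative ring, $G$ and $\W$ induce inverse equivalences between
the homotopy categories of weight graded reduced simplicial coproperads and
of weight graded simplicial properads, both equal to $I$ in weight $0$. A
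morphism $GC\to A$ is a resolution if and only if $C*_\tau A$ is
contractible.
\end{thm}

\begin{proof}
This is Theorem~\ref{Main} together with Lemma~\ref{Properads}.
\end{proof}

Here a coproperad is a comonoid for $\boxtimes_c$, which is defined with
coinvariants. The equivalences are the equivariant chain homotopy
equivalences. Over a field of characteristic $0$, they are the
quasi-isomorphisms, and we obtain the simplicial counterpart of the
bar-cobar resolution of \cite{V2}.

\subsection{Dioperads and $\frac12$-props}

The proof of Lemma~\ref{Properads} remains valid for every monoidal product
obtained by restricting $\boxtimes_c$ to a class of graphs. So
Theorem~\ref{Main} holds for dioperads and for $\frac12$-props over $k$.

\subsection{Products additive on one side}

Suppose that $*$ is graded and that $\Cr(X,Y)$ is additive in $X$. Then no
summand of $(X\oplus Y)*Z$ involves the three variables, so the product is
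connected. The same holds if $\Cr(X,Y)$ is additive in $Y$. This covers
associative algebras, algebras in bimodules over a ring, operads and colored
operads, with no flatness hypothesis.

\subsection{A product without duality}

Let $\CA$ be the category of vector spaces over $\Q$, and let $S^j$ denote
the symmetric powers. We define $X_1*\cdots*X_r$ by adding to
$X_1\oplus\cdots\oplus X_r$, in weight $3$, the summands of
$S^3(X_1^{(1)}\oplus\cdots\oplus X_r^{(1)})$ which involve at least two
variables. Thus $\Cr(X,Y)$ is concentrated in weight $3$ and
$$\Cr(X,Y)^{(3)}=S^2X^{(1)}\otimes Y^{(1)}\ \oplus\ X^{(1)}\otimes S^2Y^{(1)}.$$
Every bracketing of the binary product is canonically equal to the $r$-fold
one, so this is a graded monoidal product. It preserves reflexive
coequalizers and sequential colimits, as required in \cite{V1}.

\begin{pro}
For this product, the counit $G\W A\to A$ is not always an equivalence.
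\end{pro}

\begin{proof}
In Lemma~\ref{Free}, the cokernel of $\partial$ in weight $3$ is the space of
coinvariants of $(V^{(1)})^{\otimes3}$ under the two adjacent transpositions.
The dual kernel is the space of invariants. So both $\F(V)^{(3)}$ and
$\F^c(V)^{(3)}$ are isomorphic to $V^{(3)}\oplus S^3V^{(1)}$.

Let $A$ be the constant trivial monoid equal to $\Q$ in weight $1$, and let
$C:=\W A$. The homology of $C^{(1)}$ is $\Q$, in degree $1$. The coproduct
identifies $C^{(3)}$ with $S^3C^{(1)}$. By the Eilenberg--Zilber theorem, the
homology of $(C^{(1)})^{\otimes3}$ is the sign representation of $\Sy_3$, so
$C^{(3)}$ is acyclic. By Lemma~\ref{Additive}, $(G^\oplus C)^{(3)}$ is acyclic
too, and $(GC)^{(1)}=(G^\oplus C)^{(1)}$ is equivalent to $\Q$. The exact
sequence
$$0\to S^3\big((GC)^{(1)}\big)\to(GC)^{(3)}\to(G^\oplus C)^{(3)}\to0$$
now gives $H_0(GC)^{(3)}=\Q$, whereas $A^{(3)}=0$.
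\end{proof}

So the hypotheses under which the free monoid is constructed in \cite{V1} do
not suffice for the bar-cobar resolution, even in characteristic $0$.

\end{document}
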